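\documentclass[reqno]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\begin{document}
\title[Regular points and $L^2$ extension: an elementary proof]
{An elementary proof of the characterization of\\ regular points by the $L^2$ extension theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Guan and Li showed that the Ohsawa--Takegoshi $L^2$ extension theorem holds for a germ of an analytic set exactly when the germ is smooth. Their proof depends on Skoda's division theorem and on the strong openness property of multiplier ideal sheaves. We give a short proof in which both are replaced by the fact that $|w|^{-2d}$ is not integrable near the origin of $\mathbb{C}^d$. The same argument gives their necessary condition for the $L^2$ extension of bounded sections.
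\end{abstract}
\maketitle

\section{Introduction}

By Cartan's theorem, holomorphic functions extend from any closed analytic subset of a Stein manifold, singular or not. When the subset is a plane, Ohsawa and Takegoshi showed that the extension can be chosen with control of a weighted $L^2$ norm.

\begin{thm}[\cite{O-T}]\label{O-T}
Let $D\subset\mathbb{C}^n$ be a bounded pseudoconvex domain and $H\subset\mathbb{C}^n$ a complex affine subspace. There is a constant $C_D$ with the following property. If $\varphi$ is plurisubharmonic on $D$, $f$ is holomorphic on $H\cap D$ and the right-hand side below is finite, then $f$ has a holomorphic extension $F$ to $D$ with
$$\int_D|F|^2e^{-2\varphi}d\lambda_n\leq C_D\int_{H\cap D}|f|^2e^{-2\varphi}d\lambda_H.$$
Here $d\lambda_n$ and $d\lambda_H$ are the Lebesgue measures of $\mathbb{C}^n$ and $H$.
\end{thm}

Now let $A$ be an analytic set through the origin $o$, and write $B_r=\{|z|<r\}$. Let $dV_A$ be the Euclidean volume measure on the regular part of $A$, each component being measured in its own dimension. We say that \emph{the $L^2$ extension theorem holds for $(B_r,A)$} if the conclusion of Theorem \ref{O-T} is true with $B_r$, $A$, $dV_A$ in place of $D$, $H$, $d\lambda_H$. Guan and Li asked whether this can happen when $o$ is a singular point, and proved that it cannot.

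\begin{thm}[\cite{G-L}, Theorem 1.2]\label{main1}
Let $A$ be an analytic subset of a domain $\Omega\subset\mathbb{C}^n$, $n\geq2$, with $o\in A$. For all sufficiently small $r>0$, the $L^2$ extension theorem holds for $(B_r,A)$ if and only if $A$ is regular at $o$.
\end{thm}

The purpose of this note is to give an elementary proof of Theorem \ref{main1}. As in \cite{G-L}, what fails at a singular point is more than the uniform estimate. Call a holomorphic function $F$ near $o$ a \emph{local $L^2$ extension} of $f$ for the weight $\varphi$ if $F=f$ on $A$ near $o$ and $|F|^2e^{-2\varphi}$ is $d\lambda_n$-integrable near $o$. We exhibit a single pair $(f,\varphi)$ for which $|f|^2e^{-2\varphi}$ is $dV_A$-integrable near $o$ and no local $L^2$ extension exists.

The second theorem of \cite{G-L} follows in a few more lines. We write $\mathscr{I}_{A,o}$ for the ideal of holomorphic germs at $o$ that vanish on $A$.

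\begin{thm}[\cite{G-L}, Theorem 1.3]\label{main2}
Let $A$ be as above, with $d=\dim_oA$ and $1\leq d\leq n-1$. Assume that $(A,o)$ is reducible, or that every element of $\mathscr{I}_{A,o}$ vanishes at $o$ to order at least $d+1$. Then on some ball $B_{r_0}$ there are a holomorphic function $f$ and a plurisubharmonic function $\varphi$ such that $|f|^2e^{-2\varphi}$ is bounded on $A\cap B_{r_0}$, but $f|_A$ has no local $L^2$ extension for the weight $\varphi$.
\end{thm}

\begin{rem}
We keep the test data of Guan and Li: coordinate functions, and the weight $d\log|z'|$, where $z'$ is a generic projection to $\mathbb{C}^d$. Given an extension, they improve its integrability by the strong openness theorem \cite{G-Z}, divide it by $z'$ with Skoda's theorem \cite{Sk}, and contradict a bound on the embedding dimension. For Theorem \ref{main2} they also use integral closures of ideals. None of these is needed here. It is enough to know that the extension vanishes on the plane $z'=0$, which is the familiar computation in Lemma \ref{vanishing}. The extensions of the coordinate functions then give equations for $A$ to which the implicit function theorem applies.
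\end{rem}

\begin{rem}
Earlier counterexamples are due to Diederich and Mazzilli \cite{D-M}, for certain surfaces $z_1^2+z_2^q=0$ in $\mathbb{C}^3$, and to Ohsawa \cite{O}, for the curve $z_1z_2=0$ in $\mathbb{C}^2$. Remark \ref{reducible} below is Ohsawa's argument, as adapted in \cite{G-L}, written for any number of components. Kim and Seo \cite{K-S} interpret the theorems above for hypersurfaces in terms of the Ohsawa measure, and Li \cite{Li} obtains other characterizations of regular points from Skoda's theorem.
\end{rem}

\section{Proof of main results}

For $1\leq d\leq n-1$ we write $z=(z',z'')\in\mathbb{C}^d\times\mathbb{C}^{n-d}$. We first recall two textbook properties of analytic sets.

\begin{thm}\label{classical}
Let $(A,o)$ have pure dimension $d$, with $1\leq d\leq n-1$. After a unitary change of coordinates, there are constants $C,r_0>0$ such that
\begin{itemize}
\item[(i)] $|z|\leq C|z'|$ for all $z\in A\cap B_{r_0}$;
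\item[(ii)] $\int_{A\cap B_t}dV_A\leq Ct^{2d}$ for $0<t\leq r_0$.
\end{itemize}
\end{thm}

Part (i) is the cone condition in the local parametrization theorem \cite[Chapter II, \S4]{De}. It depends only on the plane $z'=0$, so the coordinates may be taken orthonormal. Part (ii) is Lelong's volume bound; see \cite[Chapter III, \S5]{De} or \cite[\S15.1]{Chirka}.

The next lemma takes the place of both strong openness and Skoda's theorem.

\begin{lem}\label{vanishing}
Let $F$ be holomorphic on an open set $U\subset\mathbb{C}^n$. If
$$\int_U|F|^2|z'|^{-2d}d\lambda_n<\infty,$$
then $F=0$ on $U\cap\{z'=0\}$.
\end{lem}

\begin{proof}
If $F(0,a)\neq0$, then $|F|$ has a positive lower bound on some product $\{|z'|<\varepsilon\}\times\{|z''-a|<\varepsilon\}$ contained in $U$. The integral over this product is infinite, because
$$\int_{|z'|<\varepsilon}|z'|^{-2d}d\lambda_d=\mathrm{const}\cdot\int_0^\varepsilon\frac{dt}{t}=\infty.\qedhere$$
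\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main1}}]
\emph{Necessity.} Let $o$ be a singular point. A germ that is not of pure dimension is reducible, and is covered by Remark \ref{reducible}. So let $(A,o)$ have pure dimension $d$. Germs of pure dimension $0$ or $n$ are regular, hence $1\leq d\leq n-1$. Take coordinates as in Theorem \ref{classical} and put $\varphi=d\log|z'|$.

On the shell $A\cap\{t/2\leq|z|<t\}$, the function $|z|^2|z'|^{-2d}$ is $O(t^{2-2d})$ by (i), and the volume of the shell is $O(t^{2d})$ by (ii). The integral over the shell is therefore $O(t^2)$. Summing over $t=2^{-j}r_0$, $j\geq0$, gives
$$\int_{A\cap B_{r_0}}|z_k|^2e^{-2\varphi}dV_A<\infty\qquad(d<k\leq n).$$

Suppose that each of these functions $z_k|_A$ has a local $L^2$ extension $F_k$. Near $o$, the map
$$G=(z_{d+1}-F_{d+1},\dots,z_n-F_n)$$
vanishes on $A$, and Lemma \ref{vanishing} gives
$$G(0,z'')=z''.$$
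By the implicit function theorem, $\{G=0\}$ is a connected complex manifold of dimension $d$ near $o$. It contains the $d$-dimensional analytic set $A$, so the two coincide near $o$. This contradicts the singularity of $o$. Hence some $z_k|_A$ has no local $L^2$ extension, and the $L^2$ extension theorem fails for $(B_r,A)$ for every $r\leq r_0$.

\emph{Sufficiency.} If $o$ is regular, then after a unitary change of coordinates $A$ is a holomorphic graph $z''=g(z')$ near $o$ (one group of variables is absent if $\dim_oA$ is $0$ or $n$). For small $r$, the map $\Phi(z)=(z',z''-g(z'))$ sends $B_r$ biholomorphically onto a bounded pseudoconvex domain $D$, and sends $A\cap B_r$ onto $H\cap D$, where $H=\{z''=0\}$. It preserves $d\lambda_n$. On $A$ it is the orthogonal projection to $H$, which does not increase volume. Theorem \ref{O-T}, applied to $f\circ\Phi^{-1}$ and $\varphi\circ\Phi^{-1}$, thus gives the required extension and estimate.
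\end{proof}

\begin{rem}\label{reducible}
Let $(A,o)$ have irreducible components $A_1,\dots,A_m$ with $m\geq2$. No component lies in the union of the others. Hence for each $j$ there is a holomorphic germ $h_j$ that vanishes on all $A_i$ with $i\neq j$, but not identically on $A_j$. On a small ball put
$$h=h_1+\cdots+h_m,\qquad f=h_1,\qquad\varphi=\log|h|.$$
Since $h=h_j$ on $A_j$, the zeros of $h$ form a nowhere dense set of measure zero in each $A_j$ near $o$. Off these zeros, $f/h$ equals $1$ on $A_1$ and $0$ on the other components. So $|f|^2e^{-2\varphi}\leq1$ on $A$, and this function is integrable near $o$ because $A$ has locally finite volume.

If $F$ were a local $L^2$ extension of $f|_A$, then $F/h$ would be square integrable near $o$. A square integrable function that is holomorphic off a proper analytic subset extends holomorphically across it \cite[Chapter VIII, Lemma 7.3]{De}. Letting $z\to o$ along $A_1$ and along $A_2$, we would find that $F/h$ takes both values $1$ and $0$ at $o$. Thus $f|_A$ has no local $L^2$ extension.
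\end{rem}

\begin{proof}[\textbf{Proof of Theorem \ref{main2}}]
Remark \ref{reducible} settles the reducible case. If $(A,o)$ is irreducible, use the coordinates of Theorem \ref{classical} and take $f=z_n^d$ and $\varphi=d\log|z'|$. By (i), $|f|\leq C^de^{\varphi}$ on $A\cap B_{r_0}$. A local $L^2$ extension $F$ would vanish on $\{z'=0\}$ by Lemma \ref{vanishing}. Then $z_n^d-F$ would belong to $\mathscr{I}_{A,o}$ and restrict to $z_n^d$ on the $z_n$-axis. Its order at $o$ would be at most $d$, contrary to the hypothesis.
\end{proof}

\begin{rem}
For germs of pure dimension, the proof of necessity makes no use of the exponent $2$. For any $0<p<\infty$, the integral of $|z|^p|z'|^{-2d}$ over the shell is $O(t^p)$, and Lemma \ref{vanishing} remains true with $|F|^p$ in place of $|F|^2$. So weighted $L^p$ extension also fails at every singular point of such a germ.
\end{rem}

\end{document}
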